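\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathfrak{f}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Microsheaves from Hitchin fibers via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shende's theorem that the smooth fibers of a Hitchin-type integrable system
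determine mutually orthogonal microsheaves on the central fiber, with endomorphism algebras the
cohomology rings of the fibers. The obstacle is that the fibers are not exact. The original proof
extends the quilted K\"unneth construction to nonexact Lagrangians and then resolves the diagonal.
We show instead that Poincar\'e duality splits a connected fiber into a complex of Lefschetz thimbles
and a remainder. The remainder vanishes because the fiber is indecomposable and has positive
K\"ahler volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface and $G$ a reductive group. The Hecke eigensheaves of the geometric
Langlands correspondence live on $\mathrm{Bun}_G(C)$, and are expected to quantize the fibers of Hitchin's
integrable system on $T^*\mathrm{Bun}_G(C)$ \cite{KW}. A general fiber is not conic, so it cannot be the
microsupport of a sheaf. Shende \cite{S} showed that Floer theory nevertheless converts it into a
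microsheaf on the stable part of the global nilpotent cone. Our purpose is to give a simpler proof of this
result.

As in \cite{S}, coefficients lie in the Novikov field $\Lambda$ of series $\sum c_k T^{a_k}$ with
$c_k \in \Q$ and real exponents $a_k \to \infty$. We write $\mu sh_N(W)$ for the category of microsheaves
on an exact symplectic manifold $W$ with support in a conic subset $N$ \cite{NS, GPS3}. The geometric
setting is the following.

\begin{definition} \label{def: system}
A \emph{conic hyperk\"ahler integrable system} consists of a hyperk\"ahler manifold $(W,g,I,J,K)$, an
$I$-holomorphic $\C^*$ action on $W$, and a proper equivariant holomorphic map $h: W \to A$.
The form $\Omega = \omega_J + i\omega_K$ is required to have nonzero weight, and the generic fibers of $h$
to be $\Omega$-Lagrangian. As $z \to 0$, the action contracts $A$, uniformly on compact sets, to a fixed
point $0$. The action of the unit circle is understood to be Hamiltonian for
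$\omega_I$.\footnote{This last condition is left implicit in \cite[Def.~1]{S}. The proof there passes
through \cite[Prop.~12]{S}, which assumes it, together with completeness of $g$. We will not need
completeness.}
\end{definition}

The main examples are the moduli spaces of stable Higgs bundles of coprime rank and degree \cite{Hitchin}.

\begin{theorem}[{\cite[Thm.~2]{S}}] \label{thm: main}
Let $h: W \to A$ be a conic hyperk\"ahler integrable system, and let $\{L_i\}$ be an arbitrary family of
distinct smooth fibers. There exist objects $F_i \in \mu sh_{h^{-1}(0)}(W)$ with $\Hom^*(F_i,F_j) = 0$
for $i \neq j$, and with canonical isomorphisms of graded algebras
$\Hom^*(F_i,F_i) \cong \mathrm{H}^*(L_i;\Lambda)$.
\end{theorem}

The fibers bound no holomorphic disks for suitable almost complex structures \cite{SV}, so their Floer
cohomology groups have the desired form. Ganatra, Pardon and Shende \cite{GPS3} turn complexes of
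\emph{exact} Lagrangians into microsheaves. The problem is therefore to show that a fiber, which is
generally not exact, is isomorphic to such a complex. So far we follow \cite{S}. There the problem is solved in
$W^- \times W$. One reconstructs the K\"unneth bimodule of \cite{GPS2} using holomorphic quilts with nonexact
boundary conditions, shows that it is compatible with wrapping and takes the diagonal to the diagonal
bimodule, and resolves the diagonal by products of cocores.

We stay in $W$ and construct no new functor or moduli space. Choose a Lefschetz fibration on $W$.
Its thimbles form an exceptional collection, so linear algebra places any connected fiber $L$ in an exact
triangle
$$P \to L \to Q \to P[1],$$
where $P$ is a complex of thimbles and $Q$ receives no maps from exact Lagrangians. Poincar\'e duality
shows that $Q$ has no maps \emph{to} the thimbles either, so $L \cong P \oplus Q$. Since $L$ is connected,
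one summand is zero. Since $L$ is a compact complex submanifold of a K\"ahler manifold, it is nonzero
in homology, and has nonzero intersection number with some thimble. Thus $P \neq 0$, and $L \cong P$.

The principle that an admissible subcategory preserved by a Serre functor splits off is familiar in
algebraic geometry \cite{BK, BKR}, and is related to the automatic generation theorems of \cite{PS, Ganatra}.
The closest precedent known to us is Mak and Smith's use of admissibility and the Serre functor to prove
generation by thimbles in Fukaya--Seidel categories of Hilbert schemes \cite[Sec.~5]{MS}. The geometric
description of the Serre functor of a Lefschetz fibration goes back to Kontsevich and Seidel
\cite{Seidel-HH}; see \cite{KL} for a sheaf-theoretic form, and \cite{KS} for an application to general
Weinstein manifolds. What we add is that this principle, together with the homology class of the fiber,
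is enough to pass from exact Lagrangians to nonexact ones.

\begin{remark}
Later work treats the finer problem of quantization over the Novikov \emph{ring}. Ike and Kuwagaki
\cite{IK} develop sheaf-theoretic bounding cochains, and Kuwagaki, Petr and Shende
\cite[Rem.~1.8]{KPS} quantize Hitchin fibers by way of prequantization bundles. We need neither theory.
\end{remark}

\section{Fukaya categories, microsheaves, and thimbles} \label{sec: background}

This section collects the results we quote. Let $(W,\lambda)$ be a Liouville manifold of dimension $2d$,
with contact boundary $\partial_\infty W$. Its core is the largest compact set invariant under the
Liouville flow. A \emph{stop} is a closed subset $\f \subset \partial_\infty W$.

All our Lagrangians are oriented, graded and spin, and are of one of two kinds. The first are exact and conic
at infinity. The second, which we call \emph{unobstructed}, are closed, and come with a tame almost complex
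structure, conic at infinity, for which they bound no nonconstant holomorphic disk. Isotopies are
Hamiltonian and conic at infinity, and carry these structures along. An isotopy is positive if the contact
form is positive on the velocity of its boundary.

We write $\Fuk^+(W,\f)$ for the partially wrapped Fukaya category of Lagrangians of both kinds whose
boundaries avoid $\f$. We always pass to twisted complexes and take cohomology, so this is a triangulated
category over $\Lambda$. The exact Lagrangians generate a full triangulated subcategory $\Fuk(W,\f)$, which is
the usual category. We omit $\f$ when it is empty. Forgetting the stop gives an exact functor
$\Fuk^+(W,\f) \to \Fuk^+(W)$ which is the identity on Lagrangians.

This is the setting of \cite[Sec.~2 and Rem.~2.32]{GPS2}, and is also the starting point of \cite{S}.
Along a boundary component labeled by an unobstructed Lagrangian one uses its given almost complex
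structure, which excludes bubbling. Curves are weighted by $T^{\mathrm{area}}$, so compactness is needed only
at bounded area. As usual, tameness suffices for this. We use four basic properties of the construction;
see \cite[Sec.~8, 12]{Seidel}, \cite[Sec.~3]{GPS1} and \cite[Sec.~2]{GPS2}. Here $\HF^*$ is ordinary,
unwrapped, Floer cohomology.

\begin{enumerate}
\item[(F1)] \emph{Poincar\'e duality.} If $Y_0, Y_1$ are disjoint at infinity, then $\HF^*(Y_0,Y_1)$ is
finite dimensional, has Euler characteristic $\pm Y_0 \cdot Y_1$, and vanishes if $Y_0 \cap Y_1 = \emptyset$.
There is a perfect pairing $\langle\,,\rangle$ of $\HF^k(Y_0,Y_1)$ with $\HF^{d-k}(Y_1,Y_0)$, since the two
complexes count the same strips. If $Y_0,Y_1,Y_2$ are pairwise disjoint at infinity, then
$$\langle z, y \circ x\rangle = \pm \langle y, x \circ z \rangle$$
for homogeneous $x \in \HF^*(Y_0,Y_1)$, $y \in \HF^*(Y_1,Y_2)$, $z \in \HF^*(Y_2,Y_0)$, since the two sides
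count the same triangles.

\item[(F2)] \emph{Continuation.} A positive isotopy from $Y_0$ to $Y_1$ determines a class
$c \in \HF^0(Y_1,Y_0)$. If the isotopy stays disjoint from $Y$ at infinity, composition with $c$ gives
isomorphisms $\HF^*(Y_0,Y) \to \HF^*(Y_1,Y)$ and $\HF^*(Y,Y_1) \to \HF^*(Y,Y_0)$.

\item[(F3)] \emph{Wrapping.} Lagrangians isotopic in the complement of $\f$ are isomorphic in
$\Fuk^+(W,\f)$. The space $\Hom^*(Y_0,Y_1)$ is the direct limit of $\HF^*$ over positive isotopies of $Y_0$
avoiding $\f$, or equally over negative isotopies of $Y_1$ avoiding $\f$. The maps $\HF^* \to \Hom^*$ respect
composition. Such an isotopy, parameterized by $[0,\infty)$, is cofinal if its boundary eventually stays
in every neighborhood of $\f$.

\item[(F4)] \emph{Floer's calculation.} For unobstructed $L$, there is a canonical isomorphism of graded algebras
$\HF^*(L,L) \cong \mathrm{H}^*(L;\Lambda)$. Indeed, the only obstruction to the usual comparison with Morse
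theory \cite{Floer, Albers} is bubbling, and there are no spheres in $W$ and no disks on $L$.
\end{enumerate}

By (F2) and (F3), $\Hom^*(Y_0,Y_1) = \HF^*(Y_0,Y_1)$ whenever one of the two Lagrangians is closed.

\vspace{2mm}

The two theorems we quote concern only exact Lagrangians.

\begin{theorem}[{\cite[Thm.~1.4]{GPS3}}] \label{thm: comparison}
If $W$ is real analytic and its core is subanalytic and isotropic, there is a fully faithful functor
$\Fuk(W)^{op} \to \mu sh_{\Core(W)}(W)$.
\end{theorem}

Both sides depend on topological twisting data, which in \cite{GPS3} is supplied by a stable polarization
of $W$. For Higgs moduli, one comes from the ambient cotangent stack. Exactly as in \cite{S}, we take such
data to be part of the meaning of $\mu sh$ in Theorem \ref{thm: main}, with gradings defined by the
Calabi--Yau form and signs by spin structures.

\begin{theorem}[{\cite[Thm.~1.10]{GP}, \cite[Cor.~1.17]{GPS2}}] \label{thm: lefschetz}
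A Weinstein manifold $W$ can be deformed to the completed total space of a Lefschetz fibration over the disk
whose fiber $(M,\lambda_M)$ is a Weinstein domain. Let $\f$ be the core of the fiber over a boundary point.
Then the thimbles $\Delta_1,\dots,\Delta_m$ over a distinguished basis of vanishing paths generate
$\Fuk(W,\f)$.
\end{theorem}

Up to diffeomorphism, such a deformation changes $\lambda$ only by the differential of a compactly supported
function \cite[Prop.~11.8]{CE}. We may thus regard $\f$ and the $\Delta_j$ as lying in the original $W$.
Number the vanishing paths by the order of their endpoints, going in the positive direction from the stop.
We recall three standard features of this picture.

\begin{enumerate}
\item[(T1)] The part of $\partial_\infty W$ over an arc around the stop is $M \times [-1,1]$, with contact
form $\lambda_M + dt$ after rescaling, and $\f = \Core(M) \times \{0\}$. We let all vanishing paths end on the
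positive half of this arc. Then each $\partial_\infty \Delta_j$, a Legendrian lift of a vanishing cycle, lies
in the interior of $M \times [0,1]$.

\item[(T2)] The thimbles form an exceptional collection: $\Hom^*(\Delta_j,\Delta_k)$ is finite dimensional, is
$\Lambda$ for $j = k$, and vanishes for $j > k$. Indeed, one wraps $\Delta_j$ by moving the end of its path
forward around the circle toward the stop. The new path misses the $k$-th path for $k<j$, and meets the old
$j$-th path only at the critical value.

\item[(T3)] A class in $\mathrm{H}_d(W;\Q)$ having intersection number zero with every $\Delta_j$ is zero.
Indeed, $W$ is built from $M \times D^2$ by attaching $d$-handles whose cocores are the thimbles, and
$\mathrm{H}_d(M;\Q) = 0$ because $M$ is Weinstein of dimension $2d-2$.
\end{enumerate}

\section{Splitting a nonexact Lagrangian} \label{sec: splitting}

Pushing a Lagrangian across the stop realizes Serre duality. The point for us is that this operation
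preserves exactness, while the duality holds against all objects, exact or not.

\begin{proposition} \label{prop: duality}
Let $\f \subset M \times [-1,1]$ be as in \textup{(T1)}. Let $E$ be an exact Lagrangian with boundary in the
interior of $M \times [0,1]$, and let $E'$ be obtained from $E$ by an isotopy which translates its boundary
by $-1$ in the coordinate $t$. Then for every object $X$ of $\Fuk^+(W,\f)$,
$$\Hom^k(X,E) \cong \Hom^{d-k}(E',X)^\vee.$$
\end{proposition}

\begin{proof}
Let $Z_M$ be the Liouville field of $M$. The vector field $-Z_M - t\partial_t$ on $U = M \times [-1,1]$ is
contact, and $\lambda_M + dt$ takes the value $-t$ on it. Extend it to $\partial_\infty W$, and lift its flow to a
Hamiltonian flow $\Phi_s$ of $W$. For $s \geq 0$ the compact sets $\Phi_s(U)$ decrease, with intersection $\f$,
and the flow preserves the sign of $t$. So $\Phi_s(E')$ is a positive isotopy and $\Phi_s(E)$ is a negative
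one. Both avoid $\f$, and both are cofinal by (F3).

The object $X$ is a twisted complex of finitely many Lagrangians $Y$. Fix $s$ so large that $\Phi_s(U)$
misses all their boundaries, and replace $E, E'$ by the isomorphic objects $\Phi_s(E), \Phi_s(E')$. Under the
remainder of the flow, the boundaries of $E$ and $E'$ stay in $\Phi_s(U)$, on opposite sides of $t=0$.
By (F2) and (F3), for each of our $Y$,
$$\Hom^*(E',Y) = \HF^*(E',Y), \quad \Hom^*(Y,E) = \HF^*(Y,E), \quad \Hom^*(E',E) = \HF^*(E',E).$$

Translation in $t$ gives a positive isotopy from $E'$ to $E$ with boundary inside $\Phi_s(U)$. It may cross the
stop, but it has a continuation class $c \in \HF^0(E,E')$ in ordinary Floer cohomology. Define
$$\tr = \langle c, \,\cdot\, \rangle : \Hom^d(E',E) \to \Lambda.$$
For $x \in \HF^{d-k}(E',Y)$ and $y \in \HF^k(Y,E)$, we have $\tr(y \circ x) = \pm\langle y, x \circ c\rangle$ by
(F1). The map $x \mapsto x \circ c$ is an isomorphism onto $\HF^{d-k}(E,Y)$ by (F2). Hence
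$(x,y) \mapsto \tr(y \circ x)$ is a perfect pairing.

Now $y \mapsto \tr(y \circ \,\cdot\,)$ is a natural transformation
$\Hom^d(\,\cdot\,,E) \to \Hom^0(E',\,\cdot\,)^\vee$ of cohomological functors on $\Fuk^+(W,\f)$. We have shown that it is
an isomorphism on all shifts of each $Y$. By the five lemma, it is an isomorphism on all shifts of $X$.
\end{proof}

\begin{theorem} \label{thm: splitting}
Let $W$ be a Liouville manifold which can be deformed to a Weinstein manifold. Let $L \subset W$ be a connected
unobstructed Lagrangian with $[L] \neq 0$ in $\mathrm{H}_d(W;\Q)$. Then $L$ is isomorphic in $\Fuk^+(W)$ to an
object of $\Fuk(W)$.
\end{theorem}

\begin{proof}
Take $\f$ and $\Delta_1,\dots,\Delta_m$ from Theorem \ref{thm: lefschetz}, and work in $\Fuk^+(W,\f)$. Starting
from $Q_m = L$, form successive cones of evaluation maps:
$$Q_{j-1} = \Cone\big(\Hom^*(\Delta_j,Q_j) \otimes \Delta_j \to Q_j\big).$$
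These Hom spaces are finite dimensional by (F1) and (T2). By (T2) and descending induction,
$\Hom^*(\Delta_k,Q_{j-1}) = 0$ for all $k \geq j$. Setting $Q = Q_0$, we obtain an exact triangle
$$P \to L \to Q \to P[1]$$
in which $P$ is a twisted complex of thimbles and $\Hom^*(\Delta_j,Q) = 0$ for every $j$.

By (T1), Proposition \ref{prop: duality} applies to each $\Delta_j$. The Lagrangian $\Delta_j'$ is exact, so it is
generated by thimbles, and therefore
$$\Hom^k(Q,\Delta_j) \cong \Hom^{d-k}(\Delta_j',Q)^\vee = 0.$$
Thus the map $Q \to P[1]$ vanishes, and $L \cong P \oplus Q$. As $\Hom^0(L,L) = \mathrm{H}^0(L;\Lambda) = \Lambda$,
either $P$ or $Q$ is zero.

If $P$ were zero, then $\HF^*(\Delta_j,L) = \Hom^*(\Delta_j,Q)$ would vanish for all $j$. Taking Euler
characteristics would give $\Delta_j \cdot L = 0$ for all $j$, and so $[L]=0$ by (T3). Hence $Q = 0$ and
$L \cong P$. Forgetting the stop gives the result.
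\end{proof}

\begin{example}
For $W = T^*S^1$ with one point of $\f$ at each end, $\Fuk(W,\f)$ is the derived category of
$\mathbb{P}^1_\Lambda$. The thimbles are $\mathcal{O}$ and $\mathcal{O}(1)$, and $E' = E \otimes \mathcal{O}(2)$.
A nonexact circle parallel to the zero section is a cone $\mathcal{O} \to \mathcal{O}(1)$, that is, a point of
$\mathbb{P}^1_\Lambda$.
\end{example}

\section{Fibers of hyperk\"ahler integrable systems}

It remains to check the hypotheses. Let $h: W \to A$ be as in Definition \ref{def: system}, with
$\dim_\C W = d = 2n$, and put $N = h^{-1}(0)$. As $h$ is proper, $N$ is compact, and small $z \in \C^*$ carry
any given compact set into any given neighborhood of $N$. In particular they cannot expand the symplectic
volume, so the weight of $\Omega$ is positive. Let $Z$ be the positive multiple of the generator of
$\R_{>0} \subset \C^*$ whose flow $\psi^s$ satisfies $(\psi^s)^*\Omega = e^s\Omega$. We use the symplectic form
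$\omega_J$, with primitive $\lambda = \iota_Z\omega_J$.

The next lemma is well known; its main point, that the moment map is a K\"ahler potential for $J$, is from
\cite{HKLR}.

\begin{lemma} \label{lem: weinstein}
$(W,\lambda)$ is a real analytic Liouville manifold which can be deformed to a Weinstein manifold.
Its core is $N$, which is subanalytic and isotropic.
\end{lemma}

\begin{proof}
Choose a smooth $\chi: W \to [0,1]$ equal to $0$ near $N$ and to $1$ outside a compact set, and put
$$r(x) = \int_{-\infty}^0 \chi(\psi^s x)\,ds.$$
The integrand vanishes for $s \ll 0$, locally uniformly in $x$, so $r$ is smooth, and $Zr = \chi$.
If $r(x) \leq a$, then $\psi^s x$ lies in the relatively compact set $\{\chi < 1\}$ for some $s \in [-a-1,0]$, so $r$ is
proper. Hence $W$ is the completion of a large sublevel set of $r$. Any compact invariant set lies in every
neighborhood of $N$, so the core is $N$. Both $N$ and $\lambda = \mathrm{Re}\,\iota_Z\Omega$ are analytic.

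A multiple $\varphi$ of the moment map of the circle action has gradient $Z$. Moment maps of circle actions are
Morse--Bott, so $N$ is a finite union of stable manifolds. For $v$ tangent to one of these, $d\psi^s(v)$
remains bounded as $s \to \infty$. Then $\lambda(v) = e^{-s}\lambda(d\psi^s v)$ must vanish, so $N$ is isotropic.

Finally, $\lambda = g(JZ,\cdot) = -d\varphi \circ J$. Perturb $\varphi$ slightly, on a compact set, to a Morse function
$\varphi'$. This deforms $\lambda$ to $\lambda' = -d\varphi' \circ J$. The form $d\lambda'$ is still K\"ahler for $J$, and the
Liouville field of $\lambda'$ is the gradient of $\varphi'$ in its metric. Modifying $\varphi'$ near infinity to be an
increasing linear function of $r$ gives a Weinstein structure with Liouville form $\lambda'$.
\end{proof}

The exclusion of disks below is the argument of Solomon and Verbitsky \cite{SV}, which is elementary for a
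single smooth Lagrangian. We adjust it to make the almost complex structure conic.

\begin{lemma} \label{lem: fibers}
Every connected component $L$ of a smooth fiber of $h$ can be made into an unobstructed Lagrangian, and
$[L] \neq 0$ in $\mathrm{H}_d(W;\Q)$.
\end{lemma}

\begin{proof}
By continuity from the generic fibers, $L$ is a compact complex $\Omega$-Lagrangian. Since
$\int_L \omega_I^n > 0$, its homology class is nonzero. The $J$-holomorphic volume form $(\omega_K + i\omega_I)^n$
restricts to $i^n\omega_I^n$, which has constant phase, so $L$ is graded. The form $\Omega$ identifies $TL$ with the
conormal bundle, which is trivialized by $dh$, so $L$ has a canonical spin structure.

For $|\theta| < \pi/2$ put $J_\theta = J\cos\theta + K\sin\theta$, so that $\Omega(v,J_\theta v) = e^{i\theta}|v|^2$.
Let $\widetilde{J}_\theta$ be the almost complex structure which at each point $x$ agrees with $(\psi^{s})^*J_\theta$
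for $s = -r(x)$. It is conic at infinity, because $Zr = 1$ there. Since $\psi^s$ rescales $\Omega$ by a positive
number,
$$\Omega(v,\widetilde{J}_\theta v) \in e^{i\theta}\,\R_{>0} \qquad \text{for all } v \neq 0.$$
Taking real parts shows that $\omega_J$ tames $\widetilde{J}_\theta$. Moreover, a nonconstant
$\widetilde{J}_\theta$-holomorphic disk $u$ with boundary on $L$ has $\int u^*\Omega \in e^{i\theta}\,\R_{>0}$. But this
integral lies in the image of $\Omega: \mathrm{H}_2(W,L;\Z) \to \C$, which is countable. So for all but countably
many $\theta$ there is no such disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: fibers}, each component of $L_i$ defines an object of $\Fuk^+(W)$; we write $L_i$ also for the
direct sum of these finitely many objects. The angle $\theta$ is chosen separately for each component, so the
family of fibers need not be countable. By Lemma \ref{lem: weinstein} and Theorem \ref{thm: splitting}, every $L_i$ lies
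in the essential image of $\Fuk(W) \subset \Fuk^+(W)$. Theorem \ref{thm: comparison} then provides microsheaves
$F_i \in \mu sh_N(W)$ with
$$\Hom^*(F_i,F_j) = \Hom^*(L_j,L_i) = \HF^*(L_j,L_i).$$
For $i \neq j$ this vanishes, as the fibers are disjoint. For $i=j$, (F4) identifies it with the opposite algebra of
$\mathrm{H}^*(L_i;\Lambda)$, which is $\mathrm{H}^*(L_i;\Lambda)$ by graded commutativity. Lying in the essential image of a
fully faithful functor is a property, and determines the preimage up to unique isomorphism. So neither $F_i$ nor
this identification depends on the Lefschetz fibration.
\end{proof}

\begin{remark}
The refinements for fibers in \cite[Cor.~9]{S} follow in the same way. The proof is unchanged if $L_i$ carries a unitary
local system of rank one. Also, the functors used come from $A_\infty$ functors, so the dg endomorphism algebra of $F_i$ is
quasi-isomorphic to the opposite of the Floer $A_\infty$ algebra of $L_i$. In the absence of disks the latter is the
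cochain algebra of $L_i$ (compare \cite[Cor.~2.1]{SV}), which is formal since $L_i$ is a union of tori.
\end{remark}

\section{Discussion}

The two proofs produce the same microsheaves. Both use the definition of $\Fuk^+$, the comparison theorem, and
one generation theorem for exact Lagrangians from \cite{GPS2}: cocores of $W^- \times W$ in \cite{S}, and thimbles of
$W$ here. We also quote the existence of Lefschetz fibrations, which is a substantial theorem but involves no
Floer theory.

The saving is in the treatment of nonexactness. The argument of \cite{S} has to reopen the proof of the K\"unneth
theorem and carry it out in a larger category. Here Theorems \ref{thm: comparison} and \ref{thm: lefschetz} are used
only as stated. The nonexact Lagrangian enters through (F1)--(F4) alone, and the whole argument takes place at the
level of cohomology.

The intermediate result \cite[Thm.~6]{S} is more general than our Theorem \ref{thm: splitting}, since it also covers
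noncompact and null-homologous Lagrangians. For a closed connected unobstructed $L$ which is null-homologous, our argument
shows only that $L$ is either a complex of thimbles or orthogonal to all of them. Such Lagrangians play no part in
Theorem \ref{thm: main}, since a compact holomorphic Lagrangian in a hyperk\"ahler manifold is never null-homologous.

\end{document}
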